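# Multiplicative chaos for the orthogonal and symplectic groups without Fisher–Hartwig asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forkel and Keating proved that normalised powers of the characteristic polynomial of a Haar orthogonal or symplectic matrix converge to Gaussian multiplicative chaos in part of the $L^2$ phase. Their proof rests on Riemann–Hilbert analysis of Toeplitz+Hankel determinants with merging singularities. We give a short probabilistic proof. Its only inputs from random matrix theory are the Killip–Nenciu recursion and the central limit theorem for finitely many traces. The proof covers the whole circle, the whole subcritical phase and all integrable negative powers.

## 1. Introduction

Let $U_N$ be Haar distributed on $O(N)$, or on the compact symplectic group $Sp(N)$ of $N\times N$ matrices ($N$ even). Let $e^{i\theta_1},\dots,e^{i\theta_N}$ be its eigenvalues, and put
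$$P_N(z)=\det(1-zU_N),\qquad \log P_N(z)=\sum_j\log(1-ze^{i\theta_j}).$$
Logarithms and powers of individual factors are always principal. Write $dz$ for arc length on the unit circle $\mathbb T$. For $w\in\mathbb C$ with real part $\alpha$, define
$$f_N(z)=e^{2\operatorname{Re}(w\log P_N(z))},\qquad \mu_N(dz)=\frac{f_N(z)}{\mathbb Ef_N(z)}\,dz .$$

Given independent standard real Gaussians $\mathcal N_j$, put
$$Y_k(z)=2\operatorname{Re}\Big(w\sum_{j\le k}\frac{\mathcal N_jz^j}{\sqrt j}\Big),\qquad \gamma_k(dz)=\frac{e^{Y_k(z)}}{\mathbb Ee^{Y_k(z)}}\,dz .$$
The measures $\gamma_k$ form a positive martingale. Their almost sure weak limit $\mu$ is the Gaussian multiplicative chaos.

With $z=e^{-i\theta}$ and $w=\alpha+\beta$, $\beta\in i\mathbb R$, the measures $\mu_N$ and $\mu$ are the measures $\mu_{n,\alpha,\beta}$ and $\mu_{\alpha,\beta}$ of [FK]. In that notation $|w|^2=\alpha^2-\beta^2$.

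**Theorem.** *Let $|w|<1$ and $\alpha>-1/2$. The measures $\mu_N$ and $\mu$ can be realised on one probability space so that*
$$\mathbb E\,|\mu_N(g)-\mu(g)|\to0\qquad\text{for every bounded Borel function } g \text{ on }\mathbb T.$$
*In particular, $\mu_N\to\mu$ in law for the topology of weak convergence. This holds on $\mathbb T$, on $[0,2\pi)$, and after restriction to any Borel subset.*

The conclusion about laws follows from the $L^1$ statement. Indeed, on a separable metric space countably many bounded continuous functions determine weak convergence, so $\mu_N\to\mu$ in probability.

Both restrictions on $w$ are natural. For $\alpha\le-1/2$ the normaliser $\mathbb Ef_N$ is infinite, and for $|w|\ge1$ the measure $\mu$ vanishes [Ka].

### Previous results

Forkel and Keating [FK, Theorems 5 and 6] proved convergence in law in two cases:

* outside fixed neighbourhoods of $\pm1$, for $|w|^2<1/2$ and $\alpha>-1/4$;
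* on the whole circle, for $|w|^2<1/2$ and $0\le\alpha<1/2$.

Their proof uses the Fisher–Hartwig asymptotics of [DIK], a new Riemann–Hilbert analysis involving Painlevé V and modelled on [CK], and the uniform estimates of [CGMY]. I know of no other proof of these theorems.

The unitary group was treated by Webb [W] and by Nikula, Saksman and Webb [NSW], also through determinant asymptotics. For related work on eigenvalue counting functions and rigidity, see [CFLW] and, for the Jacobi unitary ensemble, [DL].

Lambert and Najnudel [LN], building on Chhaibi and Najnudel [CN], treated the circular $\beta$-ensembles throughout the subcritical phase by a probabilistic method. That method uses rotation invariance of the Verblunsky coefficients. This fails for $O(N)$ and $Sp(N)$, whose coefficients are real.

### What is new

The Theorem contains both theorems of [FK] and extends them to the subcritical phase, as anticipated there. The proof uses no determinant asymptotics and no earlier theorem on convergence of matrix models to chaos. It does not recover the separate results of [FK] on determinants.

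We write $f_N=W_n\,h(\pm B_n)$ with $n=N-1$. Here $W_n$ is a product built from independent coefficients, $B_n$ is a rapidly rotating phase, and $h$ is a fixed function. Following the plan of [LN], we first show that $\nu_n=(W_n/\mathbb EW_n)\,dz$ converges to $\mu$, and then that the last factor averages out. Two observations make these steps short.

1. Conditionally on the first $\ell$ coefficients, the mean of the exponential of the limiting Gaussian field is a mixture of the functions $W_\ell\,h(\zeta B_\ell)$, $|\zeta|\le1$. Nothing needs to be known about the mixing measure. So $\nu_n\to\mu$ follows from one-point estimates.
2. The last factor is removed by a second moment *conditioned on the first $n/K$ coefficients*. Close pairs of points then need only a crude bound, because $\mu$ has no atoms. No merging asymptotics or barrier events are needed.

The points $\pm1$ need no analysis, since all the measures have mean $dz$.

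The tools in Sections 4 and 5 have precedents. Summation by parts along Prüfer phases is standard; see [Ki]. Oscillatory correctors and density bounds for weighted phases are used for the circular ensembles in [CMNN].

**Conventions.** We write $\|\cdot\|$ for the norm of $L^1(\mathbb P)$ and $\langle H\rangle$ for the mean of $H$ over $\mathbb T$. Throughout, $w$ is as in the Theorem, and $I$ is a closed arc of length at most $1$ that avoids $\pm1$. Constants and error bounds are deterministic and may depend on $w$ and $I$.

## 2. The two inputs

Let $a_0,a_1,\dots$ be independent variables in $(-1,1)$, where $a_k$ has density proportional to
$$(1-x^2)^{(k-1)/2}\times\begin{cases}1&\text{orthogonal case},\\ 1-x^2&\text{symplectic case, } k\text{ even},\\ (1-x)^2&\text{symplectic case, } k\text{ odd}.\end{cases}$$
Let $\varepsilon$ be an independent fair sign in the orthogonal case, and let $\varepsilon=-1$ in the symplectic case. Write $\mathbb E_m$ for expectation given $a_0,\dots,a_{m-1}$.

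Put $\tau_a(b)=(b-a)/(1-ab)$. For $|z|\le1$ define
$$B_0=z,\qquad B_{k+1}=z\,\tau_{a_k}(B_k),\qquad L_n=\sum_{k<n}\log(1-a_kB_k).$$

**Fact A** (Killip–Nenciu, Killip–Kozhan). *The polynomial $P_N$ has the law of $e^{L_{N-1}}(1-\varepsilon B_{N-1})$.*

The latter is the reversed Szegő polynomial with Verblunsky coefficients $a_0,\dots,a_{N-2},\varepsilon$. For $O(N)$ see [KK, Section 4]. For $Sp(N)$, Weyl's formula identifies the eigenvalue law with the Jacobi ensemble with parameters $\beta=2$, $a=b=\frac12$ in [KN, Theorem 2 and its proof].

These sources list $a_0,\dots,a_{N-2}$ in the opposite order. To see that this does not matter, write the polynomial as
$$(1,-\varepsilon)\,ZA(a_{N-2})\cdots ZA(a_0)Z\binom11,\qquad Z=\begin{pmatrix}1&0\\0&z\end{pmatrix},\quad A(a)=\begin{pmatrix}1&-a\\-a&1\end{pmatrix}.$$
Transposing and conjugating by $\operatorname{diag}(1,-\varepsilon)$ replaces $a_k$ by $-\varepsilon a_{N-2-k}$. The sign is harmless, since either $\varepsilon=-1$ or all the $a_k$ are symmetric.

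**Fact B** (Diaconis–Shahshahani [DS], Diaconis–Evans [DE]). *For each fixed $k$, the vector $(\operatorname{Tr}U_N^j/\sqrt j)_{j\le k}$ converges in law to a vector of independent real Gaussians of variance one.* Their means will not matter.

From now on we realise $P_N$ by Fact A. Put
$$h(u)=e^{2\operatorname{Re}(w\log(1-u))}\asymp|1-u|^{2\alpha}\qquad(|u|\le1,\ u\neq1),$$
$$W_n=e^{2\operatorname{Re}(wL_n)}=\prod_{k<n}h(a_kB_k),\qquad D_n=\frac{W_n}{\mathbb EW_n},\qquad \nu_n(dz)=D_n(z)\,dz .$$
We have $|B_k(z)|\le|z|$, with equality on $\mathbb T$. Both $\log P_N$ and $L_{N-1}+\log(1-\varepsilon B_{N-1})$ are analytic in the open disc and vanish at $0$, so they agree. By continuity, away from the zeros of $P_N$,
$$f_N=W_{N-1}\,h(\varepsilon B_{N-1}).\tag{1}$$

We record some elementary estimates. For $|b|\le1$ we have $|\tau_a(b)-b|\le\min\big(2,\,2|a|/(1-|a|)\big)\le4|a|$. Hence
$$|B_{k+1}-zB_k|\le4|a_k|.\tag{2}$$

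As $k\to\infty$, for fixed $j,q\ge0$,
$$\mathbb Ea_k=c\,\frac{(-1)^k-1}{k}+O(k^{-2}),\qquad \mathbb Ea_k^2=\frac1k+O(k^{-2}),\qquad \mathbb E\frac{|a_k|^j}{(1-|a_k|)^q}=O(k^{-j/2}).\tag{3}$$
Here $c=0$ in the orthogonal case and $c=1$ in the symplectic case. The first two formulas are moments of Beta laws. The third holds because the density is at most $C\sqrt k\,(1-x^2)^{(k-1)/2}$ and $1-x^2\le e^{-x^2}$.

Finally, $a_k$ has a bounded density for $k\ge1$, and $\mathbb E(1-|a_k|)^{-1}<\infty$ for $k\ge2$. On $I$ the factor $h(a_0z)$ is bounded, and $h(a_kB_k)\le C(1-|a_k|)^{\min(2\alpha,0)}$. So for each fixed $n$, $\mathbb EW_n$ is bounded above on $I$. It is also bounded away from $0$, as one sees from the event $\max_{k<n}|a_k|\le\frac12$.

## 3. The Gaussian limit

We first build $\mu$ from the $a_k$. For $|z|\le r<1$, (2) and (3) give $\mathbb E|B_k|^2=O_r(1/k)$. Write
$$\log(1-a_kB_k)=-(a_k-\mathbb Ea_k)B_k-(\mathbb Ea_k)B_k+O_r(a_k^2|B_k|^2).$$
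The first terms on the right are orthogonal and have $L^2$ norm $O_r(1/k)$. The others have $L^1$ norm $O_r(k^{-3/2})$. Thus $L_n(z)$ converges in $L^1$, uniformly for $|z|\le r$. Also $\log(1-\varepsilon B_n(z))\to0$ in the same sense.

By Cauchy's formula, $L_n$ and $\log P_N$ converge in probability, locally uniformly in the disc, to the same analytic function $L_\infty$. The Taylor coefficients of $\log P_N$ are distributed as $-\operatorname{Tr}U_N^j/j$. So Fact B gives
$$L_\infty(z)=\mathbb EL_\infty(z)+\sum_{j\ge1}\frac{\mathcal N_jz^j}{\sqrt j},$$
where the $\mathcal N_j$ are independent standard Gaussians and are functions of $(a_k)$. We define $\mu$ using these $\mathcal N_j$. For $|z|<1$ put $W_\infty=e^{2\operatorname{Re}(wL_\infty)}$ and
$$D_\infty=W_\infty/\mathbb EW_\infty=e^{Y_\infty}/\mathbb Ee^{Y_\infty}.$$

The next lemma concerns only Gaussian variables. It belongs to Kahane's classical theory [Ka], and we include a proof for completeness.

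**Lemma 1.**

(a) *$\mathbb E\mu(dz)=dz$, and there are $p\in(1,2)$ and $\eta>0$ such that $\mathbb E\mu(J)^p\le C|J|^{1+\eta}$ for all arcs $J\subset I$.*

(b) *For bounded Borel $g$, $\int g(z)D_\infty(rz)\,dz\to\mu(g)$ in $L^1$ as $r\uparrow1$.*

*Proof.* (a) For $z,z'\in I$, the product $zz'$ stays away from $1$. Hence the covariance of $Y_k$ is
$$\Gamma_k(z,z')=2\operatorname{Re}\sum_{j\le k}\frac{|w|^2(z\bar z')^j+w^2(zz')^j}{j}=2|w|^2\log\min\big(k,|z-z'|^{-1}\big)+O(1).$$
Choose $t\in(0,1)$ with $\eta:=t\big(1-(1+t)|w|^2\big)>0$. Put $p=1+t$ and let $k\ge1/|J|$. By the Gaussian shift formula,
$$\mathbb E\gamma_k(J)^{p}=\int_J\mathbb E\Big(\int_Je^{\Gamma_k(z,z')}\gamma_k(dz')\Big)^t dz .$$

Fix $z\in J$ and split $J$ into the sets
$$J_q=\{z'\in J:\ q\le\min(k,|z-z'|^{-1})<2q\},$$
where $q>1/(2|J|)$ runs over the powers of $2$. Put $V=Y_q(z)$. For $z'\in J_q$, each of $\Gamma_k(z,z')$, $\operatorname{Var}V$ and $\operatorname{Cov}(V,Y_k(z'))$ equals $2|w|^2\log q+O(1)$. Also $|J_q|\le C/q$. Hölder's inequality gives
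$$\begin{aligned}\mathbb E\gamma_k(J_q)^t&\le\big(\mathbb E[\gamma_k(J_q)e^{-(1-t)V}]\big)^t\big(\mathbb Ee^{tV}\big)^{1-t}\\&\le C\big(q^{-1-(1-t^2)|w|^2}\big)^t\big(q^{t^2|w|^2}\big)^{1-t}=Cq^{-\eta-2t|w|^2}.\end{aligned}$$
Since $x\mapsto x^t$ is subadditive, it follows that
$$\mathbb E\gamma_k(J)^p\le C|J|\sum_qq^{-\eta}\le C|J|^{1+\eta}.$$

In particular, $\gamma_k(I)$ is uniformly integrable. Finitely many arcs of this kind cover all but an arbitrarily short part of $\mathbb T$, and $\mathbb E\gamma_k(dz)=dz$. So $\gamma_k(\mathbb T)$ is uniformly integrable. Therefore $\gamma_k(g)\to\mu(g)$ in $L^1$ for continuous $g$, and $\mathbb E\mu(dz)=dz$. Approximation in $L^1(dz)$ extends the convergence to bounded Borel $g$. Fatou's lemma gives the moment bound for $\mu$.

(b) For $k\le\infty$ and $r<1$, define $\gamma_{k,r}$ like $\gamma_k$, with $Y_k(rz)$ in place of $Y_k(z)$. Let $(\mathcal N_j')$ be an independent copy of $(\mathcal N_j)$. Build $\tilde\gamma_k$ from the standard Gaussians $r^j\mathcal N_j+\sqrt{1-r^{2j}}\,\mathcal N_j'$. For finite $k$,
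$$\gamma_{k,r}(g)=\mathbb E[\tilde\gamma_k(g)\mid(\mathcal N_j)].$$
Hence $\|\gamma_{l,r}(g)-\gamma_{k,r}(g)\|\le\|\gamma_l(g)-\gamma_k(g)\|$. Letting $l\to\infty$, we get
$$\|\gamma_{\infty,r}(g)-\mu(g)\|\le2\|\mu(g)-\gamma_k(g)\|+\|\gamma_{k,r}(g)-\gamma_k(g)\|.$$
Now let $r\uparrow1$, and then $k\to\infty$. ∎

## 4. Averaging

By (2), the phase $B_k(z)$ turns by approximately $z$ at each step. This replaces rotation invariance.

Fix $d\in\{1,2\}$ and complex exponents $u_j,v_j$, and put $\lambda=\sum_{j\le d}u_jv_j$. For $z_j\in I$ and $n\ge m$, set
$$X_{m,n}=\prod_{k=m}^{n-1}\prod_{j\le d}\big(1-a_kB_k(z_j)\big)^{u_j}\big(1-a_k\overline{B_k(z_j)}\big)^{v_j}.$$

**Lemma 2.** *For all large $m$, uniformly in the $z_j$, the following hold.*

(i) *$\mathbb E_m|X_{m,n}|\le(n/m)^C$.*

(ii) *Fix $K>1$ and $\delta>0$, and assume $|z_1-z_2|\ge\delta$ if $d=2$. Then for $m\le n\le Km$,*
$$\mathbb E_mX_{m,n}=(n/m)^\lambda\big(1+O(m^{-1/2})\big).$$
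*If $v_j=\bar u_j$ for all $j$, this holds uniformly for all $n\ge m$.*

*Proof.* Let $b_1,\dots,b_{2d}$ list the numbers $B_k(z_j)$ and $\overline{B_k(z_j)}$, and let $e_1,\dots,e_{2d}$ be their exponents. By Taylor's formula, for some fixed $q$,
$$X_{k,k+1}=1-a_k\sum e_ib_i+\frac{a_k^2}2\Big[\Big(\sum e_ib_i\Big)^2-\sum e_ib_i^2\Big]+O\Big(\frac{|a_k|^3}{(1-|a_k|)^q}\Big).$$
So (3) gives
$$\mathbb E_kX_{k,k+1}=1+\frac{\lambda+R_k}{k}+O(k^{-3/2}).\tag{4}$$
The constant $\lambda$ comes from the products $B_k(z_j)\overline{B_k(z_j)}=1$. The term $R_k$ is a linear combination, with fixed coefficients, of the $b_i$, the $(-1)^kb_i$ and the remaining products $b_ib_{i'}$.

The modulus $|X_{m,n}|$ is a product of the same form, with other exponents. So (4) gives $\mathbb E_k|X_{k,k+1}|\le1+C/k$, which proves (i).

For (ii), note that by (2) each monomial $\xi_k$ in $R_k$ satisfies
$$\xi_{k+1}=\omega\xi_k+O(|a_k|),$$
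where $\omega$ or $\bar\omega$ is one of $\pm z_j$, $z_iz_j$, $z_1\bar z_2$. All of these are bounded away from $1$. Let $S_k$ be obtained from $R_k$ by replacing each $\xi_k$ with $\xi_k/(1-\omega)$. Then $S_k$ is bounded, and
$$S_{k+1}=S_k-R_k+O(|a_k|).$$
Together with (3) and (4), this gives
$$\mathbb E_k\Big[X_{k,k+1}\Big(1+\frac{S_{k+1}}{k+1}\Big)\Big]=1+\frac{\lambda+S_k}{k}+O(k^{-3/2}).$$
Thus $M_k=(k/m)^{-\lambda}X_{m,k}(1+S_k/k)$ satisfies
$$\mathbb E_kM_{k+1}=M_k\big(1+O(k^{-3/2})\big),\qquad M_m=1+O(1/m).$$

If $n\le Km$, then (i) bounds $\mathbb E_m|M_k|$ for $m\le k\le n$. Summing the errors gives $\mathbb E_mM_n=1+O(m^{-1/2})$.

If $v_j=\bar u_j$, then $X_{m,k}>0$ and $R_k$ is real, so we may replace $S_k$ by its real part. Then $M_k>0$, and multiplying the errors gives the same estimate for all $n\ge m$.

In both cases, removing the factor $1+S_n/n$ costs $O(1/n)$. ∎

Taking $d=1$ and $(u_1,v_1)=(w,\bar w)$, we obtain, uniformly on $I$ and for $n\ge m$ with $m$ large,
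$$\frac{\mathbb EW_n}{\mathbb EW_m}=\Big(\frac nm\Big)^{|w|^2}\big(1+O(m^{-1/2})\big),\qquad \mathbb E_mD_n=D_m\big(1+O(m^{-1/2})\big).\tag{5}$$
In particular $\mathbb EW_n\asymp n^{|w|^2}$.

Next fix an integer $\kappa\ne0$ and put $Z_n=D_nB_n^\kappa$. On $\mathbb T$ the recursion reads
$$B_{k+1}=zB_k\,\frac{1-a_k\overline{B_k}}{1-a_kB_k}.$$
So, up to a deterministic factor of modulus one, $W_nB_n^\kappa/(W_mB_m^\kappa)$ equals $X_{m,n}$ with exponents $(w-\kappa,\bar w+\kappa)$. For these exponents,
$$\operatorname{Re}\lambda=|w|^2-\kappa^2\le|w|^2-1 .$$
Apply Lemma 2 and (5) with $m=\lceil n/K\rceil$. For $z,z'\in I$ we get
$$|\mathbb E_mZ_n(z)|\le\big(K^{-1}+o(1)\big)D_m(z),\tag{6}$$
$$\big|\mathbb E_m[Z_n(z)\overline{Z_n(z')}]\big|\le\big(K^{-2}+o(1)+C_K\mathbf 1_{|z-z'|<\delta}\big)D_m(z)D_m(z').\tag{7}$$
In (7) we used part (i) for close pairs and part (ii) for the others. The $o(1)$ terms are uniform in $z,z'$ as $n\to\infty$ with $\kappa,K,\delta$ fixed. The constant $C_K$ does not depend on $\delta$.

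## 5. Equidistribution of the phase

To pass from the functions $b^\kappa$ to the possibly singular function $h$, we need a density bound.

**Lemma 3.** *For $n\ge3$, $z\in I$ and $H\in L^1(\mathbb T)$,*
$$\mathbb E\big[D_n(z)\,|H(B_n(z))|\big]\le C\langle|H|\rangle .$$

*Proof.* Define finite measures on $\mathbb T$ by $\pi_k=\mathbb E[W_k\,\delta_{B_k}]$. We must show that $\pi_n$ has a density bounded by $Cn^{|w|^2}$. We have $\pi_{k+1}=T_k\pi_k$, where $T_k$ is the positive operator
$$T_k\delta_b=\mathbb E\big[h(a_kb)\,\delta_{z\tau_{a_k}(b)}\big].$$
Put $u=\tau_a(b)$. Then $1-ab=(1-a^2)/(1+au)$ and $|db/du|=(1-a^2)/|1+au|^2$. So $T_k$ acts on densities by
$$(T_k\phi)(zu)=\mathbb E\big[\chi(a_k,u)\,\phi(\tau_{-a_k}(u))\big],\qquad \chi(a,u)=(1-a^2)^{1+2\alpha}\big|(1+au)^{-1-w}\big|^2 .$$
Since $\chi\le C/(1-|a|)$, the operator $T_k$ is bounded on $L^\infty$ for $k\ge2$.

*Fixed $n$.* For $b\ne\pm1$, the map $a\mapsto u=\tau_a(b)$ is injective, with
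$$|\partial_au|=\frac{|1-b^2|}{|1-ab|^2}=\frac{|1-u^2|}{1-a^2}.$$
Both $h(ab)|1-ab|^2$ and $h(ab)(1-a^2)$ are bounded, because $2\alpha>-1$. For $k\ge1$ the density of $a_k$ is bounded. Hence $T_k\delta_b$ has a density, whose value at $zu$ is at most
$$C_k\min\big(|1-b^2|^{-1},\,|1-u^2|^{-1}\big).\tag{8}$$

The measure $\pi_1$ has no atoms. By the second bound in (8), $\pi_2$ has a density that is bounded away from $\pm z$, and so on a neighbourhood of $\pm1$. The operator $T_2$ maps the part of $\pi_2$ on this neighbourhood to a bounded density. It does the same to the rest of $\pi_2$, by the first bound in (8). Thus for each fixed $n\ge3$ the density of $\pi_n$ is bounded, uniformly in $z\in I$.

*Large $n$.* Expand as in (4), using $|1+w|^2-1-2\alpha=|w|^2$. This gives, for some constants $c_1,c_2,c_3$,
$$\mathbb E\chi(a_k,u)=1+\frac{|w|^2+r_k(u)}k+O(k^{-3/2}),\qquad r_k(u)=\operatorname{Re}\big(c_1u+c_2(-1)^ku+c_3u^2\big).$$
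The functions
$$s_k(u)=\operatorname{Re}\Big(\frac{c_1u}{z-1}-\frac{c_2(-1)^ku}{z+1}+\frac{c_3u^2}{z^2-1}\Big)$$
are uniformly bounded and uniformly Lipschitz, and they satisfy $s_{k+1}(zu)=s_k(u)+r_k(u)$. Since $|\tau_{-a}(u)-u|\le4|a|$, (3) gives
$$T_k\Big(1+\frac{s_k}k\Big)=1+\frac{|w|^2+s_{k+1}}k+O(k^{-3/2}).$$
So for $k\ge k_0$, with $k_0$ large, the functions $\phi_k=k^{|w|^2}(1+s_k/k)\asymp k^{|w|^2}$ satisfy
$$T_k\phi_k\le(1+Ck^{-3/2})\,\phi_{k+1}.$$
The density of $\pi_{k_0}$ is at most $C\phi_{k_0}$. By induction, that of $\pi_n$ is at most $C'\phi_n$ for all $n\ge k_0$. ∎

**Corollary 4.** *For $z\in I$ and any compact set $\mathcal H\subset L^1(\mathbb T)$,*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\sup_{H\in\mathcal H}\big\|\mathbb E_m[D_nH(B_n)]-\langle H\rangle D_m\big\|=0 .$$
*In particular, $\mathbb E[D_nH(B_n)]\to\langle H\rangle$ for every $H\in L^1(\mathbb T)$.*

*Proof.* By Lemma 3, the norm above is a seminorm in $H$ bounded by $C\langle|H|\rangle$. Cover $\mathcal H$ by finitely many small balls centred at trigonometric polynomials. This reduces the claim to $H(b)=b^\kappa$.

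For $\kappa=0$, use (5). For $\kappa\ne0$ and fixed $m$, (6) gives
$$\|\mathbb E_mZ_n\|\le\|\mathbb E_{\lceil n/K\rceil}Z_n\|\le K^{-1}+o(1)\qquad(n\to\infty),$$
and $K$ is arbitrary. ∎

## 6. Convergence of $\nu_n$

For $|y|\le1$ and $|\zeta|\le1$, put
$$F_\ell(y,\zeta)=W_\ell(y)\,h(\zeta B_\ell(y)).$$

**Lemma 5.** *Fix $\ell\ge3$.*

(a) *For each $|y|<1$ there is a deterministic, finite, nonzero positive measure $\rho$ on the closed disc such that*
$$\mathbb E_\ell W_\infty(y)=\int F_\ell(y,\zeta)\,\rho(d\zeta).$$

(b) *For $z\in I$, $\ \sup_{|\zeta|\le1}\|F_\ell(rz,\zeta)-F_\ell(z,\zeta)\|\to0$ as $r\uparrow1$.*

*Proof.* (a) For $b,\xi$ in the open disc,
$$(1-ab)\big(1-\xi\tau_a(b)\big)=(1+a\xi)\big(1-b\,\tau_{-a}(\xi)\big).$$
All four factors have positive real part, so the sums of principal logarithms on the two sides agree. Hence
$$F_{k+1}(y,\zeta)=h(-a_ky\zeta)\,F_k\big(y,\tau_{-a_k}(y\zeta)\big).$$
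Iterating downwards from $W_n(y)=F_n(y,0)$ gives $W_n(y)=\Lambda_nF_\ell(y,\zeta_n)$, where $\Lambda_n$ and $\zeta_n$ depend only on $a_\ell,\dots,a_{n-1}$.

The points $\zeta_n$ are the approximants of Schur's algorithm, and they converge to a limit $\zeta_\infty$. Indeed, in the hyperbolic metric $\tau_{-a}$ is an isometry, while multiplication by $y$ contracts by the factor $|y|$ and has bounded range. Since $W_n(y)\to W_\infty(y)$ in probability, $\Lambda_n$ converges in probability too. Thus
$$W_\infty(y)=\Lambda_\infty F_\ell(y,\zeta_\infty),$$
with $(\Lambda_\infty,\zeta_\infty)$ independent of $a_0,\dots,a_{\ell-1}$.

Take $\rho=\mathbb E[\Lambda_\infty\delta_{\zeta_\infty}]$. It is finite and nonzero, because $0<\mathbb EW_\infty(y)<\infty$ and $h(\zeta B_\ell(y))$ lies between two positive constants.

(b) Let $y=rz$ with $\frac12\le r\le1$, and put $Q=e^{L_\ell(y)}(1-\zeta B_\ell(y))$. Then $|Q|\le2^{\ell+1}$ and $F_\ell\le C_\ell|Q|^{2\alpha}$. It suffices to show that
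$$\sup_{r,\zeta}\mathbb E|Q|^{-s}<\infty\qquad\text{for }0<s<1.\tag{9}$$
Indeed, (9) makes the family $F_\ell(rz,\zeta)$ uniformly integrable, and almost surely continuous at each given $(r,\zeta)$. It is therefore continuous in $L^1$, and uniformly so by compactness.

To prove (9), put $a=a_{\ell-2}$, $a'=a_{\ell-1}$ and $b=B_{\ell-2}(y)$. The recursion gives $Q=e^{L_{\ell-2}(y)}G$, where
$$G=(1-\zeta y^2b)+(\zeta y^2-b)\,a+y(\zeta-b)\,a'+y(1-\zeta b)\,aa' .$$
If the second and third coefficients vanish, then $\zeta=0$ because $y^2\ne1$, and the first coefficient is $1$. By compactness, the largest modulus of the four coefficients is bounded below.

For complex $c_0,c_1$ we have
$$\int_{-1}^1|c_0+c_1x|^{-s}dx\le C_s\max(|c_0|,|c_1|)^{-s}.$$
The variables $a'$ and $a$ have bounded densities. Applying this inequality to each in turn gives $\mathbb E_{\ell-2}|G|^{-s}\le C$. Finally,
$$|e^{L_{\ell-2}(y)}|^{-s}\le C\prod_{1\le k<\ell-2}(1-|a_k|)^{-s},$$
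which is integrable. ∎

**Proposition 6.** *If $g$ is bounded and supported in $I$, then $\|\nu_m(g)-\mu(g)\|\to0$.*

*Proof.* Put $h_\zeta(b)=h(\zeta b)$. For $b\in\mathbb T$ and $0\le t\le1$ we have $|1-tb|\ge|1-b|/2$. By dominated convergence and continuity of rotations, $\zeta\mapsto h_\zeta$ is continuous from the closed disc to $L^1(\mathbb T)$. Its image is therefore compact. Also $\langle h_\zeta\rangle\ge1$ by Jensen's inequality, because $\langle\log h_\zeta\rangle=0$.

Fix $z\in I$. For $\ell\ge m\ge3$ put
$$\Delta=\sup_{|\zeta|\le1}\Big\|\frac{\mathbb E_mF_\ell(rz,\zeta)}{\mathbb EW_\ell(z)}-\langle h_\zeta\rangle D_m(z)\Big\| .$$
By Lemma 5(b) and Corollary 4,
$$\lim_{m\to\infty}\limsup_{\ell\to\infty}\limsup_{r\uparrow1}\Delta=0 .$$

Integrate the expression inside the norm against the measure $\rho$ of Lemma 5(a) with $y=rz$. Then divide by $\int\langle h_\zeta\rangle\,\rho(d\zeta)$, which is at least the mass of $\rho$. This gives
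$$\|c\,\mathbb E_mD_\infty(rz)-D_m(z)\|\le\Delta$$
for some deterministic $c>0$. Taking expectations shows that $|c-1|\le\Delta$. Hence
$$\|\mathbb E_mD_\infty(rz)-D_m(z)\|\le2\Delta .$$

The left side does not involve $\ell$ and is at most $2$. Let $r\uparrow1$ along a sequence. By Lemma 1(b), the reverse Fatou lemma and dominated convergence,
$$\|\mathbb E_m\mu(g)-\nu_m(g)\|\le\int_I|g(z)|\,\limsup_{r\uparrow1}\|\mathbb E_mD_\infty(rz)-D_m(z)\|\,dz\xrightarrow[m\to\infty]{}0 .$$
Since $\mu(g)$ is an integrable function of $(a_k)$, martingale convergence gives $\mathbb E_m\mu(g)\to\mu(g)$ in $L^1$. ∎

## 7. The last factor

**Proposition 7.** *If $g$ is bounded and supported in $I$, and $H\in L^1(\mathbb T)$, then*
$$\big\|\nu_n\big(g\,H(B_n)\big)-\langle H\rangle\mu(g)\big\|\to0 .$$

*Proof.* By Lemma 3 and the density of trigonometric polynomials, we may take $H(b)=b^\kappa$. The case $\kappa=0$ is Proposition 6. So let $\kappa\ne0$, and assume $|g|\le1$.

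Cut $I$ into $q$ equal arcs $I_1,\dots,I_q$. Choose $\delta$ so that any two points of $I$ at distance less than $\delta$ lie in the same arc or in adjacent arcs. Let $m=\lceil n/K\rceil$. Integrating (7) gives
$$\mathbb E_m|\nu_n(gB_n^\kappa)|^2\le\big(K^{-2}+o(1)\big)\,\nu_m(I)^2+3C_K\sum_{i\le q}\nu_m(I_i)^2 .$$
Take square roots and then expectations. By Proposition 6, $\nu_m(I_i)\to\mu(I_i)$ in $L^1$ for each $i$. Therefore
$$\limsup_{n\to\infty}\|\nu_n(gB_n^\kappa)\|\le\frac{|I|}K+\sqrt{3C_K}\;\mathbb E\Big(\sum_i\mu(I_i)^2\Big)^{1/2}.$$
By Lemma 1(a), and since $1<p<2$, the last expectation is at most
$$\Big(\sum_i\mathbb E\mu(I_i)^p\Big)^{1/p}\le Cq^{-\eta/p}.$$
Let $q\to\infty$, and then $K\to\infty$. ∎

**Proof of the Theorem.** Both $\mu_N$ and $\mu$ have mean $dz$, so
$$\|\mu_N(g)-\mu(g)\|\le2\int|g|\,dz .$$
We may therefore discard small neighbourhoods of $\pm1$. By linearity, we may assume that $g$ is supported in an arc $I$ as above.

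Put $n=N-1$ and define
$$\tilde\mu_N(dz)=\frac{h(\varepsilon B_n(z))}{\langle h\rangle}\,\nu_n(dz),\qquad c_N(z)=\frac{\mathbb E[D_n(z)\,h(\varepsilon B_n(z))]}{\langle h\rangle}.$$
Condition on $\varepsilon$ and take $H(b)=h(\varepsilon b)$, which has mean $\langle h\rangle$. Proposition 7 gives $\tilde\mu_N(g)\to\mu(g)$ in $L^1$. Corollary 4 gives $c_N\to1$ pointwise on $I$, and Lemma 3 shows that $c_N$ is uniformly bounded there.

By (1), $\tilde\mu_N=c_N\,\mu_N$. Hence
$$\|\tilde\mu_N(g)-\mu_N(g)\|\le\int_I|g|\,|c_N-1|\,dz\to0 ,$$
and so $\mu_N(g)\to\mu(g)$ in $L^1$. ∎

**Remark.** In the orthogonal case $\det U_N=(-1)^{N-1}\varepsilon$, and the last proof works equally for any deterministic sequence of signs. So the Theorem also holds, with the same limit, for $SO(N)$ and for $O(N)\setminus SO(N)$.
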